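\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{{\rm i}}
\allowdisplaybreaks

\title{A Leave-One-Out Proof of the Limit Theorems for Spiked Eigenstructure under Generalized Correlation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

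\begin{document}
\maketitle

\begin{abstract}
Inference in high-dimensional principal component analysis rests on the limiting laws of the spiked eigenvalues and eigenspaces. Yin and Zhou obtained these laws for sample correlation matrices with a general bulk spectrum and finite fourth moments. We give a short proof of their theorems, for fixed or diverging spikes of any multiplicity. The sample variances are kept inside the resolvent, and a single observation is removed. One lemma about this operation gives the centering, the Gaussian limit and the variance, which takes a closed form with three terms. We also show that the stated variance fails for a bounded spike accompanied by a spike of order $p$. This is the only case excluded from our central limit theorems.
\end{abstract}

\section{Introduction}

\subsection{Spiked eigenstructure in high-dimensional PCA}

Principal component analysis (PCA) summarizes $n$ observations of a $p$-dimensional vector by a few sample eigenvalues and eigenvectors. When $p$ is comparable to $n$, both are biased. The spiked model \cite{Johnstone} makes this precise. A population eigenvalue $\alpha$ that is well separated from the others produces a sample eigenvalue near a point $\varphi(\alpha)$, and the sample eigenvector retains only a fraction of the population direction \cite{BaikS,Paul}. Tests require the fluctuations around these limits.

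For the sample correlation matrix, Yin and Zhou \cite{YZ} describe these fluctuations under an arbitrary bulk spectrum. Their main result, Theorem 3.4, gives the almost sure limit and the asymptotic normality of the projection of any prescribed direction on a spiked eigenspace. Their Theorems 3.1--3.3 treat the eigenvalues. We prove all four.

\subsection{Correlation PCA and the difficulty of normalization}

Let $S$ be the sample covariance matrix and $D$ its diagonal. The entries of $D$ fluctuate at order $n^{-1/2}$, the order of the quantities under study, and they depend on $S$. If one expands in $D$, one must then find the joint law of $D$ and the resolvent of $S$.

We work instead with $Q=(D-S/z)^{-1}$. The matrix being inverted is a sum of $n$ independent matrices, so $Q$ is open to a leave-one-out argument. In that argument normalization only adds a diagonal matrix to the contribution of each observation.

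\subsection{Related work and sources of the method}

For covariance matrices, central limit theorems for spikes have been derived from limit theorems for random quadratic forms \cite{BaiYao,ZZPZ}, by four-moment comparison \cite{JiangBai}, and, with identity bulk, from local laws \cite{Bao}. For correlation matrices, Morales-Jimenez et al.\ \cite{MJ} use a martingale argument in a model whose spiked and bulk parts are independent. Yin and Zhou \cite{YZ} describe their key step as a joint central limit theorem for bilinear forms of the resolvent of $S$ and the diagonal of $S$. Zhou and Yin \cite{ZY} recently treated diverging simple spikes jointly with linear spectral statistics. They write the eigenvalue covariance through the same quadratic forms that appear in Theorem \ref{th:val}.

Our tools have known origins. The differential equation for the characteristic function is the Stein--Tikhomirov method \cite{Tikh}, which was combined with the removal of one observation for traces of resolvents in \cite{Shch,GLPP}. The form $\Phi$ in Section \ref{sB} is a variant of the single-site scattering matrix of the coherent potential approximation \cite{Soven}. Centering with an expected trace is used in \cite{LC}. Lemma \ref{lem:low} is the small-ball argument of \cite{KM}. The first-order comparison of correlation and covariance matrices is due to \cite{EK,Heiny}, and the almost sure isotropic limit for covariance matrices to \cite{BMP}. Damping a holomorphic function at the real points of a contour is a classical device of complex analysis.

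\subsection{Contributions and organization}

The proof is short for three reasons.

First, one estimate, Lemma \ref{lem:one}, controls both the terms of the resolvent identity and the effect of deleting an observation. It holds under four moments as it stands. We need no truncation at level $\sqrt n$, martingale central limit theorem, local law or Gaussian comparison.

Second, the spikes stay inside the resolvent, so there is no block decomposition. Eigenvalues and eigenspaces come from the same contour integral with two different weights.

Third, all stochastic estimates for the resolvent are made off the real axis. Cauchy's formula carries them to the whole contour, which replaces the usual tightness argument.

Section \ref{s2} sets up the model, Section \ref{s3} states the results, and Section \ref{s4} discusses them. Complete proofs are in the supplementary material that follows.

\section{Model setup and inferential targets}\label{s2}

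Correlations do not change when the variables are rescaled. We therefore take $\by_j=G\bx_j$, where $X=(\bx_1,\dots,\bx_n)$ is $p\times n$, $G$ is $p\times p$, and $R=GG^\top$ has unit diagonal. Put
\[
S=\frac1n\sum_{j=1}^n\by_j\by_j^\top,\qquad D=\diag(S),\qquad \widehat R=D^{-1/2}SD^{-1/2}.
\]
We write $\bx=\bx_1$ and $\by=\by_1=(y_1,\dots,y_p)^\top$.

Let $V_j$ and $U_j$ be the left and right singular vectors of $G$, in decreasing order of the singular values. The spikes of $R$ are $\alpha_1>\dots>\alpha_K$, with fixed multiplicities $m_k$ of sum $M$. Let $I_k$ be the set of ranks of $\alpha_k$ in the spectrum of $R$. Let $G_b$ be $G$ with the $M$ spiked singular values set to zero, and let $H_n$ be the spectral distribution of $R_b=G_bG_b^\top$. Define
\[
\varphi(w)=w\Big(1+\frac pn\int\frac{t}{w-t}\,dH_n(t)\Big),\qquad \cL_0(w)=\frac{w\varphi'(w)}{\varphi(w)} .
\]
Let $\lambda_1\ge\dots\ge\lambda_p$ and $\widehat z_j$ be the eigenvalues and unit eigenvectors of $\widehat R$. The targets are $\lambda_j$ for $j\in I_k$, and $\cP^\top\widehat\Pi_k\cP$ for a deterministic unit vector $\cP$, where
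\[
\widehat\Pi_k=\sum_{j\in I_k}\widehat z_j\widehat z_j^\top,\qquad \Pi_k=\sum_{j\in I_k}V_jV_j^\top .
\]

\begin{itemize}
\item {\bf A1 (Moments).} The entries of $X$ come from an infinite array of i.i.d.\ real variables with mean $0$, variance $1$ and fourth moment $3+\nu_4<\infty$.
\item {\bf A2 (Bulk).} $\|R_b\|$ is bounded, and $H_n$ converges weakly to some $H\ne\delta_0$.
\item {\bf A3 (Dimension).} $p/n$ has a limit in $(0,\infty)$.
\item {\bf A4 (Separation).} Each $\alpha_k$ has a limit in $(0,\infty]$. For some $d\in(0,1)$ and all large $n$, we have $\varphi'(\alpha_k)\ge d$, and $|t-\alpha_k|\ge d\alpha_k$ for each eigenvalue $t$ of $R$ with rank outside $I_k$.
\end{itemize}

These are the assumptions of \cite{YZ} for fixed or diverging spikes, with two conventions made explicit. The functions $\varphi$ and $\cL_0$ are evaluated at $p/n$ and $H_n$, as they must be, because A2 and A3 give no rate. Separation from the bulk refers to all bulk eigenvalues, because weak convergence alone would let one of them coincide with a spike.

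The central limit theorems for the $k$th spike also use the following condition.
\begin{itemize}
\item {\bf A5.} Either $\alpha_k\to\infty$ or $\|R\|=o(n)$.
\end{itemize}
It holds automatically when all spikes are fixed, and when all spikes diverge. Proposition \ref{prop:ex} shows that the variance given in \cite{YZ} is incorrect without it.

\section{Asymptotic theory for spiked correlation PCA}\label{s3}

\subsection{Preliminaries from random matrix theory}

We quote two first-order facts, valid under A1 and A3. Nothing else from random matrix theory is used.

\smallskip\noindent{\bf F1} \cite{YBK}. Almost surely, $\|X\|/\sqrt n\to1+\sqrt{\lim p/n}$.

\smallskip\noindent{\bf F2} (exact separation \cite{BS98,BS99}, with the support described in \cite{SC}). Let $T_n\ge0$ be deterministic $p\times p$ matrices of bounded norm whose spectral distributions converge to $H$. Let $\varphi_\infty$ be $\varphi$ with $p/n$ and $H_n$ replaced by their limits. Suppose that a fixed neighbourhood of $s>0$ contains no eigenvalue of $T_n$ for large $n$, and that $\varphi_\infty'(s)>0$. Then almost surely, for large $n$, the matrix $X^\top T_nX/n$ has no eigenvalue in a fixed neighbourhood of $\varphi_\infty(s)$. Moreover, it has as many eigenvalues above $\varphi_\infty(s)$ as $T_n$ has above $s$.

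\smallskip
All variances below are made explicit by one elementary identity. For a complex matrix $A$, put $[A]=\bx^\top A\bx-\tr A$. Then
\begin{equation}\label{quad}
\E\,[A][A']=\tr(\widehat AA'),\qquad \widehat A=A+A^\top+\nu_4\diag(A).
\end{equation}

\subsection{Spiked eigenvalues of $\widehat R$}

For $i,j\in I_k$, define
\[
\ell_{ij}=\cL_0(\alpha_k)\Big\{(U_i^\top\bx)(U_j^\top\bx)-\sum_lV_{li}V_{lj}\,y_l^2\Big\}.
\]
For $i,j\in I_k$ and $i',j'\in I_{k'}$, put
\begin{equation}\label{cov}
c_{ij,i'j'}=\Cov(\ell_{ij},\ell_{i'j'})+\cL_0(\alpha_k)^2\Big(\frac1{\varphi'(\alpha_k)}-1\Big)(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'}).
\end{equation}
When taking limits, we identify $I_k$ with $\{1,\dots,m_k\}$.

\begin{thm}\label{th:val}
Assume A1--A4.
\begin{itemize}
\item[(1)] For $j\in I_k$, $\lambda_j/\varphi(\alpha_k)\to1$ almost surely.
\item[(2)] Consider any collection of spikes that satisfy A5 and for which the numbers \eqref{cov} converge. The vectors $\varpi_k=\big(\sqrt n\{\lambda_j/\varphi(\alpha_k)-1\}\big)_{j\in I_k}$ converge jointly in law to the ordered eigenvalues of symmetric $m_k\times m_k$ matrices $\mathbb G_k$. These matrices are jointly centered Gaussian, with covariances $\lim c_{ij,i'j'}$.
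\end{itemize}
\end{thm}

Expanding \eqref{cov} by \eqref{quad} gives the covariance in Theorems 3.2 and 3.3 of \cite{YZ}, with the mixed terms read as $(V_i\circ V_j)^\top(G\circ G)(U_{i'}\circ U_{j'})$.

\subsection{Principal eigenspace projections of $\widehat R$}

Write $\alpha=\alpha_k$, $v=\Pi_k\cP$ and $s=(\alpha I-R)^+\cP$, where $+$ denotes the Moore--Penrose inverse. Define
\begin{align*}
\Theta(w,w')&=\cL_0(w)\cL_0(w')\Big(\frac{w-w'}{\varphi(w)-\varphi(w')}-1\Big),\\
\ell&=\cL_0'(\alpha)\Big\{(v^\top\by)^2-\alpha\sum_iv_i^2y_i^2\Big\}
+\cL_0(\alpha)\Big\{2(v^\top\by)(s^\top\by)-\sum_iv_i(\alpha s+Rs)_i\,y_i^2\Big\},
\end{align*}
and
\begin{equation}\label{sigma}
\sigma_{k,n}^2=\Var(\ell)+2\alpha^2|v|^4\,\partial_w\partial_{w'}\Theta(\alpha,\alpha)+4\alpha|v|^2(s^\top Rs)\,\Theta(\alpha,\alpha).
\end{equation}

\begin{thm}\label{th:vec}
Assume A1--A4.
\begin{itemize}
\item[(1)] $\cP^\top\widehat\Pi_k\cP-\cL_0(\alpha_k)\cP^\top\Pi_k\cP\to0$ almost surely.
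\item[(2)] If A5 holds, then $\sigma_{k,n}^2$ is bounded. If also $\sigma_{k,n}^2\to\sigma_k^2$, then
\[
\sqrt n\big(\cP^\top\widehat\Pi_k\cP-\cL_0(\alpha_k)\cP^\top\Pi_k\cP\big)\overset{D}{\longrightarrow}N(0,\sigma_k^2).
\]
\end{itemize}
\end{thm}

\begin{rem}\label{rem:simple}
Take a simple spike with singular vectors $V,U$, and take $\cP=V$. Then $s=0$. With $\cL_2=\partial_w\partial_{w'}\Theta(\alpha,\alpha)+\cL_0'(\alpha)^2$, formula \eqref{sigma} becomes
\begin{align*}
2\alpha^2\cL_2+\alpha^2\cL_0'(\alpha)^2\Big\{&\nu_4|U\circ U|^2+(V\circ V)^\top\mathfrak R\,(V\circ V)\\
&-4\alpha|V\circ V|^2-2\nu_4(V\circ V)^\top(G\circ G)(U\circ U)\Big\},
\end{align*}
where $\mathfrak R=2R\circ R+\nu_4(G\circ G)(G\circ G)^\top$. This is Corollary 3.2 of \cite{YZ}. Indeed, in terms of $m(z)=-1/\varphi^{-1}(z)$ at $z=\varphi(\alpha)$, we have $\alpha^2\cL_2=m^2(z^2m'''+6zm''+6m')/(6z^4m'^4)$, which is the quantity estimated by $\widehat A$ in their Section 4.

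For general $\cP$, the variance in \cite{YZ} is a sum of $28$ terms listed in a supplement. We have seen only their main text, so we have not matched those terms with \eqref{sigma} one by one.
\end{rem}

\subsection{Comparison between covariance- and correlation-based PCA}

Normalization enters the formulas only through the sums over coordinates in $\ell_{ij}$ and $\ell$.

\begin{cor}\label{cor:cov}
Drop the requirement that $R$ have unit diagonal, and replace $\widehat R$ by $S$. Under A1--A4, Theorems \ref{th:val} and \ref{th:vec} hold without A5, once the sums over coordinates are deleted from $\ell_{ij}$ and $\ell$.
\end{cor}

For correlations, a factor of order $p$ moves all sample variances together and so rescales the bulk at random. This effect was studied for residual spectra in \cite{ZY}. It also reaches the bounded spikes.

\begin{prop}\label{prop:ex}
There is a Gaussian model satisfying A1--A4, with $\alpha_1\asymp p$ and $\alpha_2$ fixed and simple, in which $\sqrt n\{(V_2^\top\widehat z_2)^2-\cL_0(\alpha_2)\}$ does not converge to the normal law with the limiting variance of Remark \ref{rem:simple}.
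\end{prop}

\section{Discussion}\label{s4}

The proof splits each variance into two parts. One is the variance of a quadratic form in a single observation, and it carries all dependence on $\nu_4$ and on normalization. The other is expressed through $\Theta$ and is the same for covariance and correlation PCA. Condition A5 is used only for three error terms created by the diagonal. The almost sure limits hold without it. We do not determine the corrected limiting law when A5 fails.

\appendix
\section*{Supplementary Material}

Throughout, $|\cdot|$ is the Euclidean norm, and $G_i$ is the $i$th row of $G$ written as a column. Thus $|G_i|=1$ and $y_i=G_i^\top\bx$. We write $\E_1$ for the expectation over $\bx=\bx_1$ alone.

The variables $|a^\top\bx|^4$, $|a|\le1$, are uniformly integrable. To see this, truncate the entries at a constant level and recenter. The bounded part has a bounded eighth moment, and the remainder has a uniformly small fourth moment. Uniform integrability persists under convex combinations, and when $a$ is random and independent of $\bx$. It also gives $\E\max_iy_i^4=o(n)$.

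\section{Location of the spectrum}\label{sA}

Let $\cD_k=\{w:|w/\alpha_k-1|\le5r\}$, where $r$ is small compared with $d$. By A4 we can choose $r$ so that
\[
\Lambda(w):=\frac pn\int\frac{t^2}{|w-t|^2}\,dH_n(t)\le1-\frac d2\qquad(w\in\cD_k).
\]
If $w\in\cD_k$ and $\Lambda(w')\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{phi}
\Big|\frac{\varphi(w)-\varphi(w')}{w-w'}-1\Big|=\Big|\frac pn\int\frac{t^2\,dH_n(t)}{(w-t)(w'-t)}\Big|\le\sqrt{1-d/2}.
\end{equation}
We also have $\im\varphi(w')=\{1-\Lambda(w')\}\im w'$. So \eqref{phi} applies whenever $\im w'>0$ and $\im\varphi(w')\ge0$. It follows too that $\varphi$ is bi-Lipschitz on $\bigcup_k\cD_k$, with $\im\varphi(w)\asymp\im w$. Finally,
\[
\frac{\varphi(\alpha_k)}{\alpha_k}-\varphi'(\alpha_k)=\frac pn\int\frac{\alpha_kt}{(\alpha_k-t)^2}\,dH_n(t)\ge0 .
\]
Hence $\operatorname{Re}\varphi(w)\asymp|\varphi(w)|\asymp\alpha_k$ on $\cD_k$.

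\begin{lem}\label{lem:low}
Let $S_1=S-\by\by^\top/n$. There is $c>0$, which depends on the law of the entries only through a bound on the fourth moment, such that
\[
\Omega_1=\{\diag(S_1)\ge cI,\ S_1+I\ge cR\}
\]
has probability at least $1-Ce^{-cn}$.
\end{lem}

\begin{proof}
Let $\phi(t)=\min(|t|,1)$. By the Paley--Zygmund inequality, $\E\phi(a^\top\bx)\ge c_0>0$ for all unit $a$. Let $A(v)$ be the average of $\phi(v^\top\by_j)$ over $j\ge2$. Then $v^\top S_1v\ge A(v)^2/2$. Hoeffding's inequality for the coordinate vectors gives the bound on $\diag(S_1)$.

Next consider the set where $|G^\top v|=1$ and $|v|\le\delta$. Let $\bar\bx$ be the average of $\bx_2,\dots,\bx_n$ taken with independent random signs. Let the columns of $U_s$ be the $M$ spiked right singular vectors. By symmetrization and contraction,
\[
\E\sup_v\{\E A(v)-A(v)\}\le2\E\sup_v v^\top G\bar\bx\le2\E\big(|U_s^\top\bar\bx|+\delta|G_b\bar\bx|\big)\le C(n^{-1/2}+\delta).
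\]
Fix $\delta$ so that this is at most $c_0/4$ for large $n$. By the bounded differences inequality, $A(v)\ge c_0/2$ on the whole set, outside an event of exponentially small probability. If $|G^\top v|=1$ and $|v|>\delta$, then $v^\top(S_1+I)v\ge\delta^2$ trivially.
\end{proof}

Let $\Omega\supset\Omega_1$ be the same event with $S$ in place of $S_1$. Let $X^\circ$ be obtained from $X$ by truncating the entries at a constant level $\varkappa$ and standardizing them again. By F1, almost surely,
\begin{equation}\label{trunc}
\lim_{\varkappa\to\infty}\limsup_n\|X-X^\circ\|/\sqrt n=0 .
\end{equation}

\begin{lem}\label{lem:loc}
Almost surely, $\|D-I\|\to0$ and $\lambda_j/\varphi(\alpha_k)\to1$ for $j\in I_k$. Almost surely, for large $n$, no other eigenvalue of $\widehat R$ lies in $\varphi(\{|w/\alpha_k-1|\le4r\})$.
\end{lem}

\begin{proof}
For a unit vector $a$, we have $\E(|X^{\circ\top}a|^2/n-1)^6=O(n^{-3})$. By the Borel--Cantelli lemma and \eqref{trunc}, $|X^\top a|^2/n\to1$ almost surely, uniformly over any deterministic set of $O(n)$ unit vectors. Hence $\|D-I\|\to0$ and $U_s^\top XX^\top U_s/n\to I$. By the min--max principle, the ordered eigenvalues of $\widehat R$ and $S$ differ by factors that tend to $1$ uniformly.

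It therefore suffices to show, for fixed $0<|s|\le5r$ and almost surely for large $n$, that
\begin{equation}\label{count}
\#\{\text{eigenvalues of $S$ above }\varphi((1+s)\alpha_k)\}=\#\{\text{eigenvalues of $R$ above }(1+s)\alpha_k\}.
\end{equation}

Suppose $\alpha_k\to\infty$. Then $\varphi(w)/w\to1$ on $\cD_k$. The nonzero singular values of $(G-G_b)X/\sqrt n$ are the square roots of the spikes, times $1+o(1)$. Adding $G_bX/\sqrt n$ moves every singular value by $O(1)$. This gives \eqref{count}.

Suppose $\alpha_k$ is bounded, and fix a constant $t_0>2\alpha_k+\|R_b\|$. Let $q\le M$ be the number of eigenvalues of $G^\top G$ above $t_0$. Replace them by $t_0$ to obtain $T^+$, and by $0$ to obtain $T^-$. Then $T^+\le G^\top G$, and $G^\top G-T^-$ has rank $q$. The left side of \eqref{count} is thus at least the count for $X^\top T^+X/n$, and at most $q$ plus the count for $X^\top T^-X/n$. By F2, both bounds equal the right side.
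\end{proof}

Let $\mathcal E$ be the event on which $\Omega$ holds, $\|D-I\|\le1/2$, and for each $k$ the following is true. The eigenvalues $\lambda_j$, $j\in I_k$, lie in $\varphi(\{|w/\alpha_k-1|\le r/2\})$, and all others lie outside $\varphi(\{|w/\alpha_k-1|\le4r\})$. Almost surely, $\mathcal E$ holds for all large $n$.

\section{Removing one observation}\label{sB}

Fix $\alpha=\alpha_k$ and a nonreal $w\in\cD_k$. Put $z=\varphi(w)$ and $\eta=|\im w|/\alpha$. We take $\im w>0$; the other case follows by conjugation. We write $a\lesssim b$ for $a\le C\eta^{-C}b$, and $O(\cdot)$ has the same meaning in this section and the next. Limits and $o(\cdot)$ refer to $n\to\infty$ with $w/\alpha$ fixed, and are uniform in the vectors involved. Put
\[
|v|_\pm=|(I+R/\alpha)^{\pm1/2}v| .
\]
These weights are needed only for spikes of different orders. For fixed spikes, both norms can be read as Euclidean.

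Define $Q=(D-S/z)^{-1}$ on $\Omega$, and $Q=0$ elsewhere. Set
\[
\tau=\frac{\tr RQ}{nz},\qquad \omega=z(1-\E\tau),\qquad b=\frac z\omega,\qquad \widetilde Q=(I-R/\omega)^{-1},\qquad \bar Q=(I-R/w)^{-1}.
\]
The contribution of the $j$th observation is described by
\[
h_j=\by_j/\sqrt z,\qquad \Delta_j=\diag(\by_j\by_j^\top)-I,\qquad F_j=\Delta_j+R/\omega,\qquad B_j=h_jh_j^\top-F_j .
\]
We omit the index when $j=1$. On $\Omega_1$ define
\[
Q_1=(Q^{-1}+B/n)^{-1},\qquad N=(Q^{-1}-F/n)^{-1},
\]
and set both to zero elsewhere. Explicitly, $Q_1^{-1}=\diag(S_1)+I/n-S_1/z-R/(n\omega)$, so $Q_1$ is independent of $\bx$. Replacing $S_1/z$ by $S/z$ in this formula gives $N^{-1}$. The resolvent identity reads
\begin{equation}\label{res}
Q-\widetilde Q=\frac1n\sum_j\widetilde QB_jQ\quad\text{on }\Omega,\qquad\quad
Q-Q_1=\frac1nQBQ_1=\frac1nQ_1BQ\quad\text{on }\Omega_1 .
\end{equation}
Expectations involving $Q_1$ or $N$ are taken over $\Omega_1$. Whenever we restrict an expectation in this way, the integrand is $O(n^C(1+|\bx|^2))$. Since $\Omega_1$ is independent of $\bx$, the cost is exponentially small, and we do not mention it again.

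\subsection{Deterministic bounds}

Let $A=\sum_i\zeta_iA_i$, with real $A_i\ge0$ and $0\le\arg\zeta_i\le\pi-\theta$, and suppose $L=\sum_i|\zeta_i|A_i>0$. Then $\operatorname{Re}\{e^{-\ii(\pi-\theta)/2}v^*Av\}\ge\sin(\theta/2)\,v^*Lv$. Therefore
\begin{equation}\label{sector}
\|L^{1/2}A^{-1}L^{1/2}\|\le1/\sin(\theta/2).
\end{equation}
Apply this to $Q$, with $\theta=\arg z\ge c\eta$ and $L=D+S/|z|$. On $\Omega$ we have $L\ge c(I+R/\alpha)$, so $|\tau|\lesssim1$.

The matrices $Q$ and $Q/z$ have nonpositive imaginary parts. Hence $\im\omega\ge\im z$ and $\arg\omega\ge\arg z$, and $\alpha\lesssim\im\omega\le|\omega|\lesssim\alpha$. So \eqref{sector} also applies to $Q_1$, $N$ and $\widetilde Q$, and to $\bar Q$ with $\theta=\arg w$. For $Q$ and $N$ the matrix $L$ dominates $hh^*/n$. We obtain
\begin{equation}\label{bounds}
\begin{gathered}
|Av|_+\lesssim|v|_-\quad\text{for }A\in\{Q,Q_1,N,\widetilde Q,\bar Q\},\\
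|Ah|_+\lesssim\sqrt n\ \text{ and }\ |h^\top Ah|\lesssim n\quad\text{for }A\in\{Q,N\}.
\end{gathered}
\end{equation}

\subsection{The main lemma}

For complex vectors $f,u,g$, define
\[
\Phi(f,u,g)=(Bf+\Delta u)^\top\Big(g+\frac1nQBg\Big),\qquad
\Phi_0(f,u,g)=\frac{f^\top(\by\by^\top-R)g}{\omega}+(u-f)^\top\Delta g .
\]
By \eqref{res},
\begin{equation}\label{use}
(Bf+\Delta u)^\top Qv=\Phi(f,u,Q_1v),\qquad n\,v'^\top(Q-Q_1)v=\Phi(Q_1v',0,Q_1v).
\end{equation}

\begin{lem}\label{lem:one}
Let $f,u,g$ be functions of $\bx_2,\dots,\bx_n$ with $|f|_+,|u|,|g|_+\lesssim1$.
\begin{itemize}
\item[(a)] $|\Phi|+|\Phi_0|\lesssim m^2$, where $m^2=1+|h^\top f|^2+|h^\top g|^2+|\by\circ f|^2+|\by\circ u|^2+|\by\circ g|^2$. Thus $\E_1|\Phi|^2\lesssim1$, and $|\Phi|^2$ and $|\Phi_0|^2$ are uniformly integrable for fixed $\eta$.
\item[(b)] $\E|\Phi-\Phi_0|\lesssim n^{-1/2}$. Thus $\Phi-\Phi_0\to0$ in $L^2$, and $|\E\Phi|\lesssim n^{-1/2}$.
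\item[(c)] Under A5, $\E|\E_1\Phi|=o(n^{-1/2})$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The matrix $L=D+S/|z|$ dominates $hh^*/n$, $\diag(\by\by^\top)/n$ and $c(I+R/\alpha)$. So $L^{-1/2}$ maps each of $Bf$, $Bg$ and $\Delta u$ to a vector of length $O(\sqrt n\,m)$. By \eqref{sector}, the part of $\Phi$ containing $Q$ is $O(m^2)$. The remaining terms are plainly $O(m^2)$.

By (a), \eqref{use} and the Efron--Stein inequality,
\begin{equation}\label{ES}
\|v'^\top(Q-Q_1)v\|_{L^2}\lesssim n^{-1},\qquad \|v'^\top(Q-\E Q)v\|_{L^2}\lesssim n^{-1/2}
\end{equation}
for deterministic $|v|_-,|v'|_-\lesssim1$. The columns $v_l$ of $G/\sqrt z$ are such vectors, and $\tau=n^{-1}\sum_lv_l^\top Qv_l$. With $\tau_1=\tr(RQ_1)/(nz)$, we get $\|\tau-\tau_1\|_{L^2}\lesssim n^{-1}$ and $\|\tau-\E\tau\|_{L^2}\lesssim n^{-1/2}$.

\smallskip
(b) Put $\gamma=1+h^\top Qh/n$ and $q=Ff-\Delta u$. Multiplying out gives
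\begin{equation}\label{expand}
\Phi-\Phi_0=(\gamma-b)(h^\top f)(h^\top g)-\frac{(h^\top f)\,h^\top QFg}n-\frac{(h^\top g)\,h^\top Qq}n+\frac{q^\top QFg}n .
\end{equation}
The variables $|Fg|_-^2$ and $|q|_-^2$ have means $O(1)$ and are uniformly integrable. By \eqref{bounds}, the middle terms are $O(n^{-1/2})$ in $L^1$, and the last term is $O(n^{-1})$ in $L^1$.

For the first term, put
\[
\beta=1+h^\top Nh/n,\qquad \epsilon=h^\top Q_1h/n-\E\tau,\qquad \rho=(1+\|\Delta\|)/n .
\]
Then $|\beta|,|\gamma|\lesssim1$, and $\sqrt n\|\rho\|_{L^2}\to0$ regardless of $w$. By \eqref{quad} and the bounds on $\tau$, we have $\|\epsilon\|_{L^2}\lesssim n^{-1/2}$. The Sherman--Morrison formula gives $Nh=\beta Q_1h$ and $1/\beta=1/b-\epsilon$. Also $N-Q=QFN/n$. Therefore
\begin{equation}\label{beta}
\beta-b=b\beta\epsilon,\qquad |\gamma-\beta|\lesssim\rho,\qquad |Qh-bQ_1h|_+\lesssim\sqrt n\,(\rho+|\epsilon|).
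\end{equation}
So $\|\gamma-b\|_{L^2}\lesssim n^{-1/2}$, which bounds the first term of \eqref{expand}. The consequences follow from (a) and $\E_1\Phi_0=0$.

\smallskip
(c) Let $J=Q_1G/\sqrt z$. Then $\|J\|\lesssim1$, $\|G^\top J\|\lesssim\sqrt\alpha$ and $\|J\|_F^2\lesssim p/\alpha$. Since $\|R\|\le p$, condition A5 gives
\begin{equation}\label{A5}
\|R\|\,p/\alpha=o(n^2).
\end{equation}

\emph{The trace.} Apply \eqref{use} and (b) to the columns of $J$. With $A=JJ^\top$, this gives
\[
n^2(\tau-\tau_1)=[G^\top AG/\omega]-\Big[\sum_iA_{ii}G_iG_i^\top\Big]+o_{L^2}(n).
\]
The first matrix has squared Frobenius norm $O(n)$. That of the second is at most $\|R\circ R\|\,\|A\|_F^2$. Now $\|R\circ R\|\le\max_i(R^2)_{ii}\le\|R\|$ and $\|A\|_F^2\lesssim p/\alpha$. By \eqref{A5} and \eqref{quad}, $\|\tau-\tau_1\|_{L^2}=o(1/n)$. The Efron--Stein inequality then gives $\|\tau_1-\E\tau\|_{L^2}=o(n^{-1/2})$.

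\emph{The first term of \eqref{expand}.} Let $\pi=(h^\top f)(h^\top g)$. By \eqref{beta},
\[
\gamma-b=b^2\epsilon+b(\beta-b)\epsilon+O(\rho).
\]
Uniform integrability gives $(\beta-b)\pi\to0$ in $L^2$. So the last two summands, multiplied by $\pi$, are $o(n^{-1/2})$ in $L^1$. Next, $\epsilon=\tau_1-\E\tau+n^{-1}[G^\top Q_1G/z]$. This matrix has operator norm $O(1)$, and $\pi$ is a quadratic form of rank one. Hence \eqref{quad} gives $\E_1(\epsilon\pi)=(\tau_1-\E\tau)\E_1\pi+O(1/n)$, which is $o(n^{-1/2})$ in $L^1$.

\emph{The middle terms.} After renaming vectors, these are sums of terms $\chi=n^{-1}(h^\top f)h^\top Qv$. Here either $v=Rg/\omega$ with $|g|_+\lesssim1$, or $v=\Delta g$ with $|g|\lesssim1$. Let $\chi_0$ be $\chi$ with $Qh$ replaced by $bQ_1h$. By \eqref{beta}, $\sqrt n(\chi-\chi_0)\to0$ in probability. It is also bounded by a multiple of $|h^\top f|\,(1+|\bx|/\sqrt n)\,|v|_-$. This product is uniformly integrable, by H\"older's inequality with exponents $4,4,2$. So $\chi-\chi_0=o(n^{-1/2})$ in $L^1$.

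If $v=Rg/\omega$, then $\E_1\chi_0=bf^\top RQ_1Rg/(nz\omega)=O(1/n)$. If $v=\Delta g$, let $a=G^\top f/\sqrt z$ and let $J_i$ be the rows of $J$. By \eqref{quad},
\[
n|\E_1\chi_0|=\Big|b\sum_ig_i\,\E_1[aJ_i^\top][G_iG_i^\top]\Big|\lesssim\sum_i|g_i|\,|J_i|\,\kappa_i,\qquad \kappa_i=|a^\top G_i|+|a\circ G_i| .
\]
We have $|J_i|,\kappa_i\lesssim1$, $\sum_i|J_i|^2\lesssim p/\alpha$ and $\sum_i\kappa_i^2\lesssim\|R\|$. So the sum is $O(\min\{\|R\|,p/\alpha\}^{1/2})$, which is $o(\sqrt n)$ by \eqref{A5}.
\end{proof}

\subsection{The centering}

\begin{lem}\label{lem:iso}
For deterministic $|v|_-,|v'|_-\lesssim1$, we have $\|v'^\top(Q-\bar Q)v\|_{L^2}\lesssim n^{-1/2}$. Under A5, $|\omega-w|=o(\alpha n^{-1/2})$, and hence $v'^\top(\widetilde Q-\bar Q)v=o(n^{-1/2})$. Finally, for deterministic $|u|\le1$,
\begin{equation}\label{enorm}
\E|(Q_1-\bar Q)u|^2\lesssim1/\alpha+1/n .
\end{equation}
\end{lem}

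\begin{proof}
By \eqref{res} and exchangeability,
\[
v'^\top(\E Q-\widetilde Q)v=\E\Phi(\widetilde Qv',0,Q_1v)=O(n^{-1/2}).
\]
Take $v=v'=v_l$ and sum over $l$. We have $z\E\tau=z-\omega$. Also $n^{-1}\tr R\widetilde Q=\varphi(\omega)-\omega+O(\alpha/n)$, the error coming from the $M$ spikes. Thus $\delta=\varphi(\omega)-z$ is $O(\alpha n^{-1/2})$. Under A5, Lemma \ref{lem:one}(c) improves this to $o(\alpha n^{-1/2})$.

If $|\delta|\le\im z$, then \eqref{phi} gives $|\omega-w|\le C|\delta|$. Otherwise $|\omega-w|\lesssim\alpha\lesssim|\delta|$. Since $\widetilde Q-\bar Q=(1/\omega-1/w)\widetilde QR\bar Q$, the first two assertions follow from \eqref{bounds} and \eqref{ES}.

For \eqref{enorm}, put $g=Q_1u$. Then
\[
\E|(Q-Q_1)u|^2=n^{-2}\E|QBg|^2\lesssim n^{-2}\E\big(|h|^2|h^\top g|^2+|Fg|_-^2\big)\lesssim n^{-2}(p/\alpha+1).
\]
The Efron--Stein inequality gives $\E|(Q-\E Q)u|^2\lesssim1/\alpha+1/n$. The deterministic vector $(\E Q-\bar Q)u$ has length $O(n^{-1/2})$, by the first assertion applied in its own direction.
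\end{proof}

\section{Gaussian fluctuations}\label{sC}

For a real deterministic $u$ with $|u|\le1$, put
\[
\xi(w,u)=\sqrt n\,u^\top(DQ-\bar Q)u,\qquad f=\bar Qu,\qquad a=G^\top f/\sqrt w,
\]
\[
A_0=aa^\top+\sum_i(u_i-f_i)f_i\,G_iG_i^\top .
\]
Primes will mark the same objects for a second pair $(w',u')$, with $w'\in\cD_{k'}$. Define
\begin{equation}\label{kernel}
\mathcal C(w,u;w',u')=\E[A_0][A_0']+2\Big(\frac{w-w'}{z-z'}-1\Big)(a^\top a')^2 .
\end{equation}
Let $\Gamma_k$ be the circle $|w/\alpha_k-1|=2r$. On it $|f|_+\le C$ by A4, so $\|A_0\|_F\le C$. By \eqref{phi}, $\mathcal C$ is bounded on these circles.

\begin{prop}\label{prop:clt}
Let $W$ be a sum of a fixed number of integrals $\frac1{2\pi\ii}\oint_{\Gamma_k}\vartheta(w)\,\xi(w,u)\,dw/w$, taken as zero off $\mathcal E$. Assume that each spike involved satisfies A5. Assume that the weights are deterministic, bounded uniformly in $n$, and satisfy $\vartheta(\bar w)=\overline{\vartheta(w)}$. Let $\varsigma_n$ be the integral of $\mathcal C$ with these weights in both arguments. Then $\E e^{\ii tW}-e^{-\varsigma_nt^2/2}\to0$ for all real $t$.
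\end{prop}

\begin{proof}
\emph{Step 1: the real axis.} The entries of $D-I$ have variance $O(1/n)$, so $\E|(D-I)u|^2\le C/n$. With Lemma \ref{lem:iso}, this gives $\E|\xi|\le C\eta^{-j}$ for some integer $j$.

Put $\zeta=w/\alpha_k-1$. On $\mathcal E$, the function $\xi$ is holomorphic on the annulus $r\le|\zeta|\le3r$. The polynomial $P=(\zeta^2-r^2)^j(\zeta^2-9r^2)^j$ is at most $C\eta^j$ in modulus on the boundary of this annulus, and is bounded away from zero on $\Gamma_k$. Cauchy's formula for $P\xi$ gives
\[
\E\Big(1_{\mathcal E}\sup_{\Gamma_k}|\xi|\Big)\le C .
\]
Deleting the arcs where $\eta<\delta$ thus changes $W$ by at most $C\delta$ in $L^1$, and $\varsigma_n$ by at most $C\delta$. So it suffices to prove the claim for $W=\int\xi\,d\mu$, the integral over the remaining arcs. This is real and is defined without reference to $\mathcal E$. All our bounds are uniform on these arcs. By dominated convergence, error terms need only vanish pointwise.

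\emph{Step 2: a differential equation.} Let $g=Q_1u$ and $D^{(1)}=D-\Delta/n$. Let $W_1$ be $W$ with $DQ$ replaced by $D^{(1)}Q_1$. It is real and independent of $\bx$. By \eqref{res}, \eqref{use} and Lemma \ref{lem:iso},
\begin{gather*}
\xi=\frac1{\sqrt n}\sum_j\Psi_j+o_{L^1}(1),\qquad \Psi_j=(B_j\widetilde Qu+\Delta_ju)^\top Qu,\qquad \Psi_1=\Phi(\widetilde Qu,u,g),\\
\sqrt n(W-W_1)=\int Z\,d\mu,\qquad Z=\Phi(Q_1D^{(1)}u,u,g)=\Phi(g,u,g)+o_{L^2}(1).
\end{gather*}
The last equality uses linearity, Lemma \ref{lem:one}(a) and $\E|(D^{(1)}-I)u|^2\le C/n$.

Let $\phi_n(t)=\E e^{\ii tW}$. Exchangeability and Lemma \ref{lem:one}(c) give
\[
\phi_n'(t)=\ii\int\sqrt n\,\E\big\{\Psi_1(e^{\ii tW}-e^{\ii tW_1})\big\}\,d\mu+o(1).
\]
Put $\bar Z=\int Z\,d\mu$, which is bounded in $L^2$. Then $\sqrt n(e^{\ii tW}-e^{\ii tW_1})$ differs from $\ii t\bar Ze^{\ii tW_1}$ by at most $C_t|\bar Z|\min(1,|\bar Z|/\sqrt n)$. Since $|\Psi_1|^2$ is uniformly integrable,
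\begin{equation}\label{ode}
\phi_n'(t)=-t\iint\E\big\{e^{\ii tW_1}\Psi_1Z'\big\}\,d\mu\,d\mu'+o(1).
\end{equation}
Steps 3 and 4 show that the integrand equals $\mathcal C\phi_n(t)+o(1)$ for $w\ne w'$. Then $\phi_n'(t)=-\varsigma_nt\phi_n(t)+o(1)$, with errors bounded on compact sets of $t$. Integrating this equation proves the proposition.

\emph{Step 3: integrating out the observation.} Put $e=g-f$ and $\tilde e=G^\top e/\sqrt w$. Both vectors have length $O(1)$ and are independent of $\bx$. By Lemma \ref{lem:iso} and \eqref{ES}, applied row by row, every deterministic matrix $T$ satisfies
\begin{equation}\label{weak}
\E|Te|^2+\E|T\tilde e|^2\lesssim\|T\|_F^2/n .
\end{equation}
Conditioning on $\bx$, we see that $v^\top\Delta e\to0$ in $L^2$ for every bounded deterministic $v$. Now replace $\Phi$ by $\Phi_0$, $\omega$ by $w$ and $\widetilde Q$ by $\bar Q$, and substitute $g=f+e$. Up to $o_{L^2}(1)$, we get $\Psi_1=[A]$ and $Z'=[A']$, where
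\[
A=A_0+a\tilde e^\top,\qquad A'=A_0'+2a'\tilde e'^\top+\tilde e'\tilde e'^\top-\sum_ie_i'^{\,2}G_iG_i^\top .
\]
Both matrices have Frobenius norm $O(1)$.

We evaluate $\E_1[A][A']=\tr(\widehat AA')$. By \eqref{weak}, $\diag(a\tilde e^\top)$ has vanishing Frobenius norm. So $\widehat A$ may be replaced by $\widehat A_0+a\tilde e^\top+\tilde ea^\top$. The last sum in $A'$ then contributes
\[
O\Big(\sum_i\kappa_i|e_i'|^2\Big),\qquad \kappa_i=|\widehat A_0G_i|+|a^\top G_i| .
\]
The $\kappa_i$ are deterministic, with $\kappa_i\lesssim1$ and $\sum_i\kappa_i^2\lesssim\|R\|$. The mean of this contribution is $O(\sqrt{\|R\|/n})$ by \eqref{weak}, and $O(1/\alpha_{k'}+1/n)$ by \eqref{enorm}. So it vanishes under A5.

Of the remaining terms, all but two contain one of the factors $\widehat A_0\tilde e'$, $A_0'\tilde e$, $a^\top\tilde e'$ or $a'^\top\tilde e$. These factors vanish by \eqref{weak}. We are left with
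\begin{equation}\label{step3}
\E_1(\Psi_1Z')=\E[A_0][A_0']+2(a^\top a')(\tilde e^\top\tilde e')+o_{L^1}(1),\qquad
\tilde e^\top\tilde e'=\frac{g^\top Rg'}{\sqrt{ww'}}-a^\top a'+o_{L^1}(1).
\end{equation}

\emph{Step 4: putting the observation back.} By \eqref{res}, \eqref{bounds} and \eqref{beta},
\[
h^\top Qu=\gamma\,h^\top g-h^\top QFg/n=b\,h^\top g+o_{L^2}(1).
\]
Also $\E_1(h^\top g)(h'^\top g')=g^\top Rg'/\sqrt{zz'}$, and $W-W_1\to0$ in probability. By uniform integrability and exchangeability,
\begin{align*}
bb'\,\E\Big\{e^{\ii tW_1}\frac{g^\top Rg'}{\sqrt{zz'}}\Big\}
&=\E\big\{e^{\ii tW}(h^\top Qu)(h'^\top Q'u')\big\}+o(1)\\
&=\E\Big\{e^{\ii tW}\frac{u^\top QSQ'u'}{\sqrt{zz'}}\Big\}+o(1).
\end{align*}
The diagonal $D$ cancels in the resolvent identity between $z$ and $z'$:
\[
Q-Q'=\Big(\frac1z-\frac1{z'}\Big)QSQ',\qquad \bar Q-\bar Q'=\Big(\frac1w-\frac1{w'}\Big)\bar QR\bar Q' .
\]
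For distinct fixed parameters, $\sqrt{|zz'|}/|z-z'|$ is bounded, by \eqref{phi} and A4. So Lemma \ref{lem:iso} lets us replace $Q-Q'$ by $\bar Q-\bar Q'$. Since $b=z/w+o(1)$, we obtain
\[
\E\Big\{e^{\ii tW_1}\frac{g^\top Rg'}{\sqrt{ww'}}\Big\}=\frac{w-w'}{z-z'}\,(a^\top a')\,\phi_n(t)+o(1).
\]
With \eqref{step3}, this identifies the integrand of \eqref{ode} as $\mathcal C\phi_n(t)+o(1)$.
\end{proof}

\section{Proofs of the results in Section \ref{s3}}\label{sD}

We have $z(z-\widehat R)^{-1}=D^{1/2}QD^{1/2}$ and $dz/z=\cL_0(w)\,dw/w$. On $\mathcal E$, for an affine function $\psi$, Cauchy's formula gives
\begin{equation}\label{contour}
\begin{aligned}
\sum_{j\in I_k}\psi(\lambda_j)(u^\top\widehat z_j)^2&-\psi(\varphi(\alpha))\,\cL_0(\alpha)\,u^\top\Pi_ku\\
&=\frac1{2\pi\ii}\oint_{\Gamma_k}\psi(z)\,\cL_0(w)\,u^\top(D^{1/2}QD^{1/2}-\bar Q)u\,\frac{dw}w .
\end{aligned}
\end{equation}
On $\mathcal E$, the norms $\|Q\|$ and $\|\bar Q\|$ are bounded on $\Gamma_k$.

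\subsection{Almost sure limits}

Theorem \ref{th:val}(1) is part of Lemma \ref{lem:loc}. For Theorem \ref{th:vec}(1), take $\psi=1$ and $u=\cP$ in \eqref{contour}. Recall that $\|D-I\|\to0$. By Fubini's theorem and dominated convergence, it suffices to show that $u^\top(Q-\bar Q)u\to0$ almost surely for each fixed nonreal $w/\alpha$.

Suppose first that the entries are bounded. Then $m$ in Lemma \ref{lem:one}(a) has bounded moments of all orders, so $\|u^\top(Q-Q_1)u\|_{L^4}\lesssim1/n$. Burkholder's inequality, revealing one observation at a time, gives $\E|u^\top(Q-\E Q)u|^4\lesssim n^{-2}$. The claim follows from Lemma \ref{lem:iso} and the Borel--Cantelli lemma.

In general, let $Q^\circ$ be built from $X^\circ$. By Lemma \ref{lem:low}, the resolvent identity and \eqref{bounds}, almost surely for large $n$,
\[
\|Q-Q^\circ\|\lesssim\|XX^\top-X^\circ X^{\circ\top}\|/n .
\]
The constant is uniform for large $\varkappa$. Now apply F1 and \eqref{trunc}. \qed

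\subsection{Central limit theorems}

Put $Y=D^{1/2}-I$. Since $Q$ is symmetric,
\[
u^\top(D^{1/2}QD^{1/2}-DQ)u=(Yu)^\top Q\,Yu-(Y^2u)^\top Qu .
\]
This is at most $2\|Q\|\,\|Y\|\,|Yu|$ in modulus, which is $o_P(n^{-1/2})$ uniformly on $\Gamma_k$. So $\sqrt n$ times \eqref{contour} is, up to $o_P(1)$, an integral covered by Proposition \ref{prop:clt}. It remains to compute residues.

Put $\cK(w)=(w-R)^{-1}u$. Then $f=w\cK$ and $u-f=-R\cK$. By \eqref{kernel}, the covariance of two such integrals is the sum of two parts. The first is the covariance of the corresponding variables
\begin{equation}\label{part1}
\operatorname*{Res}_{w=\alpha}\ \psi(z)\cL_0(w)\Big\{(\cK^\top\by)^2-\sum_i\cK_i(R\cK)_i\,y_i^2\Big\}.
\end{equation}
The second, with $\widetilde\psi$ the weight of the other integral, is
\begin{equation}\label{part2}
2\operatorname*{Res}_{w=\alpha_k}\ \operatorname*{Res}_{w'=\alpha_{k'}}\ \psi(z)\,\widetilde\psi(z')\,\Theta(w,w')\,(\cK^\top R\cK')^2 .
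\end{equation}

\begin{proof}[Proof of Theorem \ref{th:vec}(2)]
Take $\psi=1$ and $u=\cP$. Near $\alpha$,
\[
\cK=\frac v{w-\alpha}+s+O(w-\alpha),\qquad R\cK=\frac{\alpha v}{w-\alpha}+Rs+O(w-\alpha).
\]
So \eqref{part1} equals $\ell$. Further,
\[
\cK^\top R\cK'=\frac{\alpha|v|^2}{(w-\alpha)(w'-\alpha)}+\Upsilon(w,w'),
\]
where $\Upsilon$ is holomorphic near $(\alpha,\alpha)$ and $\Upsilon(\alpha,\alpha)=s^\top Rs$. So \eqref{part2} equals the last two terms of \eqref{sigma}. Thus $\varsigma_n=\sigma_{k,n}^2$, which is bounded because $\mathcal C$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:val}(2)]
Take $\psi(z)=\{z/\varphi(\alpha)-1\}/\cL_0(\alpha)$. It is bounded on $\Gamma_k$, and its expansion at $w=\alpha$ begins with $(w-\alpha)/\alpha$. Take $u$ in the range of $\Pi_k$, so that $\cK=u/(w-\alpha)$. Then \eqref{part1} equals
\[
\cL_0(\alpha)\Big\{\frac{(u^\top\by)^2}\alpha-\sum_iu_i^2y_i^2\Big\}.
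\]
Expression \eqref{part2} equals $2\Theta(\alpha,\alpha)(u^\top u')^2$ if $k=k'$, and is zero otherwise. Note that $\Theta(\alpha,\alpha)=\cL_0(\alpha)^2\{1/\varphi'(\alpha)-1\}$ and $V_j^\top\by=\sqrt\alpha\,U_j^\top\bx$.

Let $O_k=\cL_0(\alpha_k)^{-1/2}(V_i^\top\widehat z_j)_{i,j\in I_k}$. In the basis $(V_i)_{i\in I_k}$, $\sqrt n$ times the left side of \eqref{contour} is the quadratic form of $O_k\diag(\varpi_k)O_k^\top$. By polarization and the Cram\'er--Wold device, these matrices converge jointly in law to the $\mathbb G_k$. Theorem \ref{th:vec}(1) gives $O_kO_k^\top\to I$. By the min--max principle, their ordered eigenvalues are the entries of $\varpi_k$ times $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cov}]
Repeat the argument with $D=I$ and $\Delta_j=0$, and with $Q_1$ and $N$ defined by the same perturbations of $Q^{-1}$. The unit diagonal and A5 were used only for terms arising from $D$ or $\Delta_j$, and these terms are now absent. In particular $A_0=aa^\top$, which removes the sum from \eqref{part1}.
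\end{proof}

\subsection{Proof of Proposition \ref{prop:ex}}

Fix a small $\varepsilon>0$, and let $p/n\to1/\varepsilon$. Consider Gaussian data with covariance matrix
\[
\begin{pmatrix}1&1-\varepsilon\\1-\varepsilon&1\end{pmatrix}\oplus(\varepsilon I_{p-2}+\theta\mathbf 1\mathbf 1^\top),\qquad \theta\in\{1,\ 1+n^{-1/2}\}.
\]
The correlation matrix has spikes $\alpha_1\asymp p$ and $\alpha_2=2-\varepsilon$, with $V_2=(1,1,0,\dots,0)^\top/\sqrt2$. Its other eigenvalues are $\varepsilon$, once, and $\varepsilon/(\varepsilon+\theta)$, repeated $p-3$ times. So A1--A4 hold.

Let $n\to\infty$ and then $\varepsilon\to0$. Near $w=2$, the function $\varphi(w)$ tends to $w+1/\theta$, together with its derivatives in $w$ and $\theta$. Hence $\Theta\to0$, and $\cL_0(\alpha_2)\to2\theta/(2\theta+1)$. The two centerings therefore differ by $\{2/9+o(1)\}n^{-1/2}$. Moreover,
\[
\ell=\tfrac12\cL_0'(\alpha_2)\{\varepsilon(y_1^2+y_2^2)-(y_1-y_2)^2\}
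\]
has variance $O(\varepsilon^2)$. So the variance in Remark \ref{rem:simple} tends to zero with $\varepsilon$.

Suppose the limit law held for both choices of $\theta$. Compare $(V_2^\top\widehat z_2)^2$ with the midpoint of the two centerings. For small $\varepsilon$ and large $n$, this test would identify $\theta$ with both error probabilities below $1/4$. The laws of the two samples would then be at total variation distance greater than $1/2$.

However, the two covariance matrices have the same eigenvectors and differ in a single eigenvalue, by a factor of at most $1+n^{-1/2}$. The Kullback--Leibler divergence between the samples is thus at most $1/4$. By Pinsker's inequality, their total variation distance is at most $8^{-1/2}<1/2$. So the limit law fails for at least one of the two choices. \qed

\end{document}
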